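\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vh}{\vc{h}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Dvs}{\operatorname{div}_*}
\newcommand{\Gin}{\Gamma_{\rm in}}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
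\newcommand{\dt}{\,{\rm d}t}
\newcommand{\intO}[1]{\int_\Omega #1\,{\rm d}x}
\newcommand{\Tm}{T_{\rm max}}

\begin{document}

\title{\bf Sharp local existence and conditional regularity for the Navier--Stokes--Fourier system with inflow and outflow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Navier--Stokes--Fourier system in a bounded $C^{1,1}$ domain with inhomogeneous Dirichlet--Neumann boundary conditions, allowing the fluid to cross the boundary. We show that a strong solution cannot break down while the density and the pointwise minimum of the temperature and the speed stay bounded. No bound on any derivative and no lower bound on the density is assumed. The results include:
\begin{itemize}
\item The exact range of $p$ for local well--posedness in the $L^p-L^q$ class, for every $q>3$
\item Nash's conjecture for flows with inflow and outflow
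\item Scaling critical blow--up criteria in terms of the smaller of temperature and squared speed
\end{itemize}
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Abbatiello, Basari\'c, Chaudhuri, and Feireisl \cite{ABCF} constructed local strong solutions of the Navier--Stokes--Fourier system in the $L^p-L^q$ class for $q>3$, $p>\frac{2q}{2q-3}$, and showed that they persist while density, temperature, and velocity are all bounded. Their boundary velocity has to be tangential, because the proof tests the differentiated momentum equation with a material derivative, as in Hoff \cite{Hoff}. The criteria known for permeable boundaries involve gradients of the solution \cite{AM,CKS}. We remove the tangency hypothesis, weaken the bounds needed for continuation, and find all admissible exponents $p$. There are four steps.

\begin{enumerate}
\item We construct an energy functional whose production is controlled by the \emph{minimum} of the temperature and the kinetic energy per unit mass. It is coupled with a velocity decomposition adapted to the Dirichlet condition for the temperature.

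\item From these bounds we derive H\"older continuity of the velocity and the temperature, at a stage where the density is only known to be bounded above.

\item We write the velocity gradient as the material derivative of a H\"older continuous field, of exponent larger than $\frac12$, plus a term obeying a logarithmic estimate. Young's integral then controls the flow map without a bound on $\nabla\vu$ in $L^1_tL^\infty_x$. The boundary values of the material derivative play no role.

\item Local solutions are built with the temperature in $L^p-L^{q/2}$, as the scaling suggests. This isolates the two obstructions to solvability for small $p$: viscous heating, and the trace of $\Div\vu$ on the inflow boundary.
\end{enumerate}

Section \ref{p} contains the main theorem and a comparison with earlier work. Sections \ref{NM} and \ref{L} collect facts on the transport equation and on linear problems. The conditional regularity estimates are derived in Section \ref{CR}. Local existence and the sharpness of the exponents are treated in Section \ref{LE}, and the blow--up criteria are proved in Section \ref{R}.

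\section{Problem formulation and main results}\label{p}

\subsection{Navier--Stokes--Fourier system}

The density $\vr$, the absolute temperature $\vt$, and the velocity $\vu$ solve the \emph{Navier--Stokes--Fourier} (NSF) \emph{system}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{p1}\\
\vr D_t\vu+\nabla P&=\Div\bS(\vu)+\vr\vc f,\label{p2}\\
c_v\vr D_t\vt-\kappa\Delta\vt&=\bS(\vu):\nabla\vu-P\Div\vu\label{p3}
\end{align}
in $(0,T)\times\Omega$, $\Omega\subset\mathbb R^3$, with initial values $(\vr_0,\vt_0,\vu_0)$. Here $D_t=\partial_t+\vu\cdot\nabla$,
\[
P=\vr\vt,\qquad \bS(\vu)=\mu\Big(\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\mathbb I\Big)+\lambda\Div\vu\,\mathbb I,
\]
and $c_v,\kappa,\mu>0$, $\lambda\ge0$ are arbitrary constants.

The boundary is the disjoint union of compact sets $\Gamma_D$ and $\Gamma_N$, and $\Gin\subset\Gamma_D$ is a union of components of $\partial\Omega$. Any of these sets may be empty. With $\vc n$ the outer normal, we prescribe
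\begin{equation}\label{bc}
\vu|_{\partial\Omega}=\vu_B,\qquad \vt|_{\Gamma_D}=\vt_B,\qquad \nabla\vt\cdot\vc n|_{\Gamma_N}=q_B,\qquad \vr|_{\Gin}=\vr_B .
\end{equation}
The force and the boundary data do not depend on time, and
\begin{equation}\label{data}
\begin{gathered}
\vc f\in L^q(\Omega),\quad \vu_B\in W^{2-\frac1q,q}(\partial\Omega),\quad \vu_B\cdot\vc n<0\ \mbox{on }\Gin,\quad \vu_B\cdot\vc n\ge0\ \mbox{on }\partial\Omega\setminus\Gin,\\
0<\vt_B\in W^{2-\frac1q,q}(\Gamma_D),\quad 0\le q_B\in W^{1-\frac1q,q}(\Gamma_N),\quad 0<\vr_B\in W^{1,q}(\Gin).
\end{gathered}
\end{equation}
Let $\LL=\Div\bS$ be the Lam\'e operator. We extend $\vu_B$ to $W^{2,q}(\Omega)$ by solving $\LL\vu_B=0$, and we denote by $\vt_B$ any function in $W^{2,q}(\Omega)$ satisfying the two temperature conditions in \eqref{bc}. Then
\[
\vv=\vu-\vu_B,\qquad z=\vt-\vt_B
\]
satisfy homogeneous boundary conditions.

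\subsection{Strong solutions in the $L^p-L^q$ framework}

We write $\|\cdot\|_r$ and $\|\cdot\|_{k,r}$ for the norms of $L^r(\Omega)$ and $W^{k,r}(\Omega)$, $H^k=W^{k,2}$, and $L^pX=L^p(0,T;X)$. Let
\[
\E_{p,r}=\E_{p,r}(T)=L^p(0,T;W^{2,r}(\Omega))\cap W^{1,p}(0,T;L^r(\Omega)),
\]
with a norm that includes the supremum in time of the norm of $B^{2-2/p}_{r,p}(\Omega)$. The class $\mathcal S_{p,q}[0,T]$ used in \cite{ABCF} is defined by
\[
\vr\in C([0,T];W^{1,q}(\Omega)),\quad \partial_t\vr\in L^pL^q,\quad \vu\in\E_{p,q},\quad \vt\in\E_{p,q}.
\]
Replacing the last condition by $\vt\in\E_{p,q/2}$ gives the larger class $\widetilde{\mathcal S}_{p,q}[0,T]$.

The trace spaces for $\vv$ and $z$ are
\[
\mathcal X_{p,r}=(L^r,W^{2,r}\cap W^{1,r}_0)_{1-\frac1p,p},\qquad
\mathcal Z_{p,r}=\big(L^r,\{\phi\in W^{2,r}:\ \phi|_{\Gamma_D}=0,\ \nabla\phi\cdot\vc n|_{\Gamma_N}=0\}\big)_{1-\frac1p,p}.
\]
They consist of the functions in $B^{2-2/p}_{r,p}(\Omega)$ that satisfy those boundary conditions which make sense, with the usual interpretation at the borderline exponents, see \cite{Amann}. We also need
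\[
\mathcal Y_{p,q}=(W^{-1,2q},W^{1,2q}_0)_{1-\frac1{2p},2p},
\]
which is $B^{1-1/p}_{2q,2p}(\Omega)$ with zero boundary values in the same sense.

\begin{Theorem}[{\bf Open NSF system -- sharp local existence, blow--up criteria}]\label{Tmain}
Let $\Omega\subset\mathbb R^3$ be a bounded domain of class $C^{1,1}$, and let $3<q<\infty$, $1<p<\infty$. Assume \eqref{data} and
\begin{equation}\label{init}
\vr_0\in W^{1,q}(\Omega),\quad \vr_0|_{\Gin}=\vr_B,\quad \vu_0-\vu_B\in\mathcal X_{p,q},\quad \vt_0-\vt_B\in\mathcal Z_{p,q/2},\quad \inf_\Omega\vr_0>0,\quad \inf_\Omega\vt_0>0.
\end{equation}
\begin{itemize}
\item {\bf Local existence.} Suppose
\begin{equation}\label{E1}
\Gin=\emptyset\quad\mbox{or}\quad p\ge\frac{2q}{q+1}.
\end{equation}
Then \eqref{p1}--\eqref{bc} has a unique solution on a maximal interval $[0,\Tm)$, $\Tm>0$, that belongs to $\widetilde{\mathcal S}_{p,q}[0,T]$ for all $T<\Tm$. On each such interval $\vr$ and $\vt$ are bounded away from zero.

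If \eqref{E1} fails, then for any choice of the other data there is $\vu_0$ as in \eqref{init} for which no solution exists in $\widetilde{\mathcal S}_{p,q}[0,T]$ for any $T>0$.

\item {\bf Regularity of the temperature.} Suppose \eqref{E1} and $\vt_0-\vt_B\in\mathcal Z_{p,q}$, and let $0<T<\Tm$. The solution belongs to $\mathcal S_{p,q}[0,T]$ if and only if $\vu_0-\vu_B\in\mathcal Y_{p,q}$. This is the case for all $\vu_0$ as in \eqref{init} if and only if
\begin{equation}\label{E2}
p\ge\frac{2q}{2q-3}.
\end{equation}

\item {\bf Blow--up criteria.} Suppose \eqref{E1}, and that $\Gamma_D\ne\emptyset$ or $\vu_B\cdot\vc n\equiv0$. If $\Tm<\infty$, then
\begin{equation}\label{B1}
\limsup_{t\to\Tm-}\big\|\big(\vr+\min\{\vt,|\vu|\}\big)(t,\cdot)\big\|_\infty=\infty .
\end{equation}
If $\Tm<\infty$ and $\vr$ stays bounded, then for all $\frac32<r\le\infty$, $\frac2s+\frac3r=2$, and $0<\tau<\Tm$,
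\begin{equation}\label{B2}
\int_\tau^{\Tm}\min\big\{\|\vt\|_r,\ \||\vu|^2\|_r\big\}^s\dt=\infty,
\end{equation}
and, in the case $\Gamma_N=\emptyset$, even
\begin{equation}\label{B3}
\int_\tau^{\Tm}\big\|\min\{\vt,|\vu|^2\}\big\|_r^s\dt=\infty .
\end{equation}
\end{itemize}
\end{Theorem}

\begin{Remark}
Thus the problem is locally solvable in $\mathcal S_{p,q}$ for all data in the corresponding trace spaces \emph{exactly} when \eqref{E1} and \eqref{E2} hold. Without inflow it is solvable in $\widetilde{\mathcal S}_{p,q}$ for every $p>1$, which allows unbounded $\vu_0$ and $\vt_0$.
\end{Remark}

\begin{Remark}
By \eqref{B1}, bounded density and temperature exclude singularities, as conjectured by Nash \cite{Nash}. So do bounded density and velocity. At a singularity with bounded density, the fluid must become hot and fast at the same points.
\end{Remark}

\begin{Remark}
We do not know whether \eqref{B3} holds when $\Gamma_N\neq\emptyset$. The additional hypothesis in the blow--up criteria excludes only outflow with $\Gamma_D=\emptyset$. It is used only for the Poincar\'e inequality \eqref{Poi}.
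\end{Remark}

Theorem \ref{Tmain} contains the main theorem of \cite{ABCF}. There $\Omega$ is of class $C^4$, $\vu_B\cdot\vc n=0$, the inequality \eqref{E2} is strict, and $\Gamma_D\neq\emptyset$ or $q_B=0$. The criterion in \cite{ABCF}, like the earlier one in \cite{BFM}, concerns $\|(\vr,\vt,\vu)\|_\infty$, and it needs one more derivative of the force. For homogeneous boundary conditions, the separate criteria in terms of $(\vr,\vu)$ and of $(\vr,\vt)$ are due to Huang and Li \cite{HL} and to Feireisl, Wen, and Zhu \cite{FWZ}; see Xie, Xu, and Zhang \cite{XXZ} for versions in weak Lebesgue spaces.

For open systems, Meliani \cite{Mel} proved local existence in $C^2$ domains for $p>\max\{\frac{2q}{q-1},\frac{2q}{2q-3}\}$, allowing also a magnetic field and time dependent data. Abbatiello and Meliani \cite{AM} continue barotropic flows under bounds on $\vr^{-1}$, $\vu$, and a norm of $\nabla\vr$. Cheng, Kwon, and Su \cite{CKS} continue heat conducting flows, with viscous operator $\Delta$, under the conditions $\nabla\vu\in L^1L^\infty$ and $\vt\in L^{5+\delta}L^\infty$. Our assumption on the geometry of $\Gin$ is that of \cite{Mel,CKS}.

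The proof builds on the following earlier ideas:
\begin{itemize}
\item The cross term $-\vr\vt|\vu|^2$ of \cite{FWZ}, which removes restrictions on the viscosities, and the use of the energy flux to estimate $\partial_tP$, as in \cite{HL}.
\item The velocity decomposition and the logarithmic estimate of Sun, Wang, and Zhang \cite{SWZ}.
\item The transport equation for $\log\vr$ corrected by $\Delta^{-1}\Div(\vr\vu)$, see Desjardins \cite{Des} and Lions \cite{Lions}. Lemma \ref{Ldec} is a matrix valued counterpart for domains with boundary.
\end{itemize}

\section{Reformulation, transport, and minimum principle}\label{NM}

Put $e=c_vz$, $\kappa_0=\kappa/c_v$, $\bT=\bS(\vv)-P\mathbb I$, and $\vc g=\vc f-\vu\cdot\nabla\vu_B$. Equations \eqref{p2}, \eqref{p3} become
\begin{align}
\vr D_t\vv&=\Div\bT+\vr\vc g,\label{mom}\\
\vr D_te-\kappa_0\Delta e&=Q:=\bT:\nabla\vv+R,\label{heat}
\end{align}
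where
\[
R=2\bS(\vu_B):\nabla\vv+\bS(\vu_B):\nabla\vu_B-P\Div\vu_B+\kappa\Delta\vt_B-c_v\vr\vu\cdot\nabla\vt_B .
\]
The distance $d(x)$ to $\partial\Omega$ is of class $C^{1,1}$ near the boundary.

\subsection{Transport of the density}

Let $\vv\in L^1(0,T;W^{2,q}\cap W_0^{1,q})$. Extend $\vv$ by zero and $\vu_B$ to a compactly supported $C^1$ field on $\mathbb R^3$. Then $\vu$ has a bi--Lipschitz flow $X(t,y)$. Near $\partial\Omega\setminus\Gin$ we have $\vu\cdot\nabla d\le C\|\vu\|_{1,\infty}d$, so trajectories enter $\Omega$ only through $\Gin$.

Fix $T_0\in(0,1]$, depending only on $\Omega$ and $\vu_B$, such that the flow of $-\vu_B$ maps $[0,T_0]\times\Gin$ onto an exterior collar of $\Gin$ in a bi--Lipschitz way. Let $y\mapsto(t_*(y),x_*(y))$ be the inverse map, and set $t_*(y)=0$, $x_*(y)=y$ for $y\in\Omega$. For $t\le T\le T_0$ and $X(t,y)\in\Omega$, the solution of \eqref{p1} is
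\begin{equation}\label{char}
\log\vr(t,X(t,y))=\log\vr_0(x_*(y))-\int_{t_*(y)}^t\Div\vu(\tau,X(\tau,y))\,{\rm d}\tau .
\end{equation}
In particular it is bounded away from zero. Let $\Lambda$ be the essential supremum of $|\nabla_yX(\tau,y)|+|\nabla_yX(\tau,y)^{-1}|$ over these $(t,y)$ and $\tau\le t$. Clearly $\Lambda\le C\exp(C\|\vu\|_{L^1W^{1,\infty}})$.

\begin{Lemma}\label{Ltr}
If $\Div\vu\in L^q((0,T)\times\Gin)$, then $\vr\in C([0,T];W^{1,q}(\Omega))$ and
\begin{equation}\label{tr}
\|\log\vr(t)\|_{1,q}\le C(\Lambda)\Big(1+\|\log\vr_0\|_{1,q}+\|\vu\|_{L^1(0,t;W^{2,q})}+\|\Div\vu\|_{L^q((0,t)\times\Gin)}\Big).
\end{equation}
Conversely, if $\vr\in C([0,T];W^{1,q}(\Omega))$, then $\Div\vu\in L^q((0,t)\times\Gin)$ for small $t>0$.
\end{Lemma}

\begin{proof}
Since $\vr_0|_{\Gin}=\vr_B\in W^{1,q}(\Gin)$, the function $\log\vr_0\circ x_*$ is of class $W^{1,q}$ across $\Gin$. Approximating $\Div\vu$ in $L^1W^{1,q}$ by smooth functions, we see that the weak $y$--gradient of \eqref{char} equals
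\[
\nabla(\log\vr_0\circ x_*)-\int_{t_*}^t(\nabla_yX)^t\,(\nabla\Div\vu)(\tau,X)\,{\rm d}\tau+\Div\vu(t_*,x_*)\nabla t_* .
\]
Changing variables gives \eqref{tr}. Continuity in time follows from the same formula, since $\nabla_yX\in C([0,T];L^\infty)$ and composition with $X(t,\cdot)^{-1}$ is strongly continuous on $L^q$.

For small $t$, no particle that has entered has yet left. The first two terms above are always in $L^q$, and $|\nabla t_*|\ge c>0$ in the collar. This gives the converse.
\end{proof}

\subsection{Minimum principle for the temperature}

Every solution in $\widetilde{\mathcal S}_{p,q}[0,T]$ satisfies, cf.\ \cite[Section 3]{ABCF},
\begin{equation}\label{min}
\vt(t,\cdot)\ge\underline\vt(t):=\min\Big\{\inf_\Omega\vt_0,\inf_{\Gamma_D}\vt_B\Big\}\exp\Big(-\frac1{c_v}\int_0^t\|\Div\vu\|_\infty\Big).
\end{equation}
Indeed, $y=\underline\vt-\vt$ obeys $c_v\vr D_ty-\kappa\Delta y\le-\vr y\Div\vu$, with $y\le0$ on $\Gamma_D\supset\Gin$ and $\nabla y\cdot\vc n\le0$ on $\Gamma_N$. Test with $\min\{y_+/\ep,1\}$ and let $\ep\to0$. This gives $c_v\ddt\int\vr y_+\le\|\Div\vu\|_\infty\int\vr y_+$, so $y_+=0$.

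\section{Linear estimates}\label{L}

From now on $T\le T_0$. The letters $\ep,\delta$ denote small positive numbers that may change from line to line.

\subsection{Elliptic estimates}

The Dirichlet inverse $\LL^{-1}$ maps $L^r$ to $W^{2,r}$ and $W^{-1,r}$ to $W_0^{1,r}$ for $1<r<\infty$. Set $\KK=\nabla\LL^{-1}$. The operator $\KK\nabla$ is bounded on $C^\alpha(\Ov\Omega)$, $0<\alpha<1$, and from $L^\infty$ to $BMO$, see \cite{Acq,SWZ}. Comparing point values with averages at scale $N^{-1/\alpha}$, we obtain for $N\ge3$
\begin{equation}\label{log}
\|P\|_\infty\le\omega,\quad \|P\|_{C^\alpha}\le\omega N\quad\Longrightarrow\quad \|\KK\nabla P\|_\infty\le C\omega\log N,\quad \|\KK\nabla P\|_{C^\alpha}\le C\omega N .
\end{equation}

\subsection{Maximal regularity}

Let $\vr$ be positive and continuous on $[0,T]\times\Ov\Omega$, and let $1<p,r<\infty$. The problem $\vr\partial_t\vv-\LL\vv=F$, $\vv|_{\partial\Omega}=0$, is uniquely solvable in $\E_{p,r}$, and
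\begin{equation}\label{MR}
\|\vv\|_{\E_{p,r}(t)}\le C\big(\|F\|_{L^p(0,t;L^r)}+\|\vv(0)\|_{\mathcal X_{p,r}}\big)
\end{equation}
with $C$ independent of $t\le T$. The same holds for $c_v\vr\partial_tz-\kappa\Delta z=F$ with the homogeneous Dirichlet--Neumann conditions and $z(0)\in\mathcal Z_{p,r}$. This is the theorem of Denk, Hieber, and Pr\"uss \cite[Theorem 2.3]{DHP}. To apply it, map $\Omega$ onto a smooth domain by a $C^{1,1}$ diffeomorphism, sliding along a smooth field transversal to the boundary. The new problem has continuous leading coefficients, bounded lower order coefficients, and Lipschitz coefficients in the boundary operator, all of which that theorem allows.

For $\vr=\vr_0\in W^{1,q}(\Omega)$ and $r>\frac32$ we also have
\begin{equation}\label{WMR}
\|\vv\|_{L^pW^{1,r}}\le C\Big(\|F\|_{L^pW^{-1,r}}+\|\vv(0)\|_{(W^{-1,r},W_0^{1,r})_{1-1/p,p}}\Big).
\end{equation}
For $\vv(0)=0$, this follows by complex interpolation between \eqref{MR} and its dual, since $[L^r,W^{2,r}\cap W_0^{1,r}]_{1/2}=W_0^{1,r}$ by \cite{Seeley}. In general, subtract an extension of $\vv(0)$ in $L^pW_0^{1,r}\cap W^{1,p}W^{-1,r}$, and note that multiplication by a $W^{1,q}$ function is bounded on $W^{-1,r}$. Solutions in the different classes agree by duality.

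\subsection{Interpolation inequalities}

Let $1<r\le q$ and $\frac1{\tilde r}=\frac1r-\frac1q$. Since $q>3$ and $p>1$, there is $\delta>0$ such that
\begin{equation}\label{I1}
\|\phi\|_{1,\tilde r}+\|\phi\|_{1,r}^2\le C(1+\|\phi\|_{2,r})^{1-\delta}\quad\mbox{for $\phi$ in a bounded subset of }B^{2-2/p}_{r,p}.
\end{equation}
By H\"older's inequality in time and homogeneity,
\begin{equation}\label{I2}
\|\phi\|_{\mathbb F_{p,r}}\le CT^\ep\|\phi\|_{\E_{p,r}},\qquad \mathbb F_{p,r}:=L^pW^{1,\tilde r}\cap L^{2p}W^{1,r}.
\end{equation}
Real interpolation, the embedding $B^{1+3/(2q)}_{q,1}\subset W^{1,2q}$, and the trace map $B^{1/q}_{q,1}(\Omega)\to L^q(\partial\Omega)$ give
\begin{align}
\|\nabla\phi\|_{2q}^2&\le C\|\phi\|_{B^{3/q}_{q,\infty}}\|\phi\|_{2,q},\label{I3}\\
\|\nabla\phi\|_{L^q(\partial\Omega)}^q&\le C\|\phi\|_{B^{1-1/q}_{q,\infty}}^{q-p_0}\|\phi\|_{2,q}^{p_0},\qquad p_0=\frac{2q}{q+1},\label{I4}\\
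\|\nabla\phi\|_{L^q(\partial\Omega)}&\le C\|\phi\|_q^\gamma\|\phi\|_{2,q}^{1-\gamma},\qquad\gamma=\frac{q-1}{2q}.\label{I5}
\end{align}

\section{Conditional regularity estimates}\label{CR}

We call a solution on $[0,T)$ \emph{regular} if it belongs to $\mathcal S_{p,q}[0,T']$ for all $p<\infty$ and $T'<T$.

\begin{Proposition}[{\bf Conditional regularity -- density and flow map}]\label{PCR}
Let $\Gamma_D\ne\emptyset$ or $\vu_B\cdot\vc n\equiv0$. Consider a regular solution on $[0,T)$, $T\le T_0$, with bounded density. Suppose one of the following holds, with $\frac32<r\le\infty$ and $\frac2s+\frac3r=2$:
\begin{itemize}
\item[\rm(H1)] $\min\{\vt,|\vu|\}$ is bounded;
\item[\rm(H2)] $\min\{\|\vt\|_r,\||\vu|^2\|_r\}\in L^s(0,T)$;
\item[\rm(H3)] $\Gamma_N=\emptyset$ and $\min\{\vt,|\vu|^2\}\in L^sL^r$.
\end{itemize}
Then, for some $\alpha>0$,
\[
\sup_{t<T}\big(\|\vu\|_{1,4}+\|P\|_4+\|\log\vr\|_{C^\alpha(\Ov\Omega)}\big)<\infty,
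\]
and the bound $\Lambda$ for the flow map stays finite up to time $T$.
\end{Proposition}

The proof occupies the whole section. Constants may depend on the data, on the assumed bounds, and on the solution on $[0,T/2]$, but not on $T'<T$. Let $V=\{\phi\in H^1:\phi|_{\Gamma_D}=0\}$. At every time,
\begin{equation}\label{Poi}
\|\phi\|_{1,2}\le C\big(\|\nabla\phi\|_2+\|\sqrt\vr\phi\|_2\big),\qquad\phi\in V,
\end{equation}
because either $\Gamma_D\neq\emptyset$, or $\vr$ is bounded and has constant positive mass.

\subsection{Energy estimates}

Set
\[
k=\tfrac12|\vv|^2,\quad K=1+k,\quad \beta=\frac{e_+}{e_++K},\quad m=K\beta=e_+(1-\beta),\quad W=|e|+k .
\]
Since $\vt>0$, the negative part $e_-$ is bounded. Moreover
\begin{equation}\label{m}
m\le C\big(1+\min\{\vt,|\vu|^2\}\big),\qquad K(1+e^2)\le C(1+m)(1+W^2),
\end{equation}
the second inequality because $Ke_+^2=me_+(e_++K)$. For a large constant $B\ge1$ define the $C^{1,1}$ function
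\[
\Phi(e,k)=k^2-Bke+B^2e^2+(2B^2+B)\psi,\qquad \psi=\frac{Ke_+^2}{e_++K}.
\]
It is comparable to $W^2$. Direct differentiation gives
\[
\psi_k=e_+\beta^2,\quad\psi_e=m(2-\beta),\quad\psi_{ee}\ge0,\quad\psi_{ek}=\beta^2(3-2\beta),\quad\psi_{kk}=-2\beta^3,
\]
and therefore
\begin{equation}\label{Phi}
\begin{gathered}
\Phi_k-\Phi_e=(2+B)k+(2B^2+B)(e_--3m),\\
\Phi_{ee}\ge2B^2,\qquad|\Phi_{ek}|\le B+C_B\beta,\qquad|\Phi_{kk}|\le2+C_B\beta .
\end{gathered}
\end{equation}
The purpose of $\psi$ is that $e_+$ enters the first identity only through $m$.

Multiply \eqref{mom} by $\Phi_k\vv$ and \eqref{heat} by $\Phi_e$. On $\Gamma_D$ we have $\Phi=\Phi_e=0$, and on $\Gamma_N$ the flux $\vr\Phi\,\vu_B\cdot\vc n$ is non--negative. Hence
\begin{equation}\label{en0}
\ddt\intO{\vr\Phi}+\intO{I}\le\intO{(\Phi_k\vr\,\vc g\cdot\vv+\Phi_eR)},
\end{equation}
where $I=(\Phi_k-\Phi_e)\bT:\nabla\vv+\bT\vv\cdot\nabla\Phi_k+\kappa_0\nabla e\cdot\nabla\Phi_e$. Using \eqref{Phi}, the bounds $|\nabla k|\le|\vv||\nabla\vv|$ and $\beta k\le m\le K$, and Young's inequality, we get
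\begin{equation}\label{en1}
I\ge Bk\,\bS(\vv):\nabla\vv+\kappa_0B^2|\nabla e|^2-C_0|\vv|^2|\nabla\vv|^2-C_B\big((1+m)|\nabla\vv|^2+KP^2\big),
\end{equation}
with $C_0$ independent of $B$.

Next let $\bS_0=\nabla\vv+\nabla^t\vv-\frac23\Div\vv\,\mathbb I$, so that $\Div\bS_0=\Delta\vv+\frac13\nabla\Div\vv$. Then
\[
\intO{\bS_0:\nabla(|\vv|^2\vv)}=\intO{\Big(|\vv|^2|\nabla\vv|^2+\frac53|\nabla k|^2+\frac13|\vv\Div\vv+\nabla k|^2\Big)}.
\]
By the Cauchy--Schwarz inequality, $\int|\vv|^2|\nabla\vv|^2\le C\int|\vv|^2|\bS_0|^2\le C\int k\,\bS(\vv):\nabla\vv$. We fix $B$ so large that, after integration, half of the first term in \eqref{en1} absorbs the third. Define
\[
Y_0=1+\intO{\vr\Phi},\quad D_0=\|e\|_{1,2}^2+\big\||\vv||\nabla\vv|\big\|_2^2,\quad \RR=\intO{(1+m)(1+|\nabla\vv|^2+\vr W^2)}.
\]
The right--hand side of \eqref{en0} is at most $C\|W\|_6(\|\vr\vc g\cdot\vv\|_{6/5}+\|R\|_2)\le C(D_0\RR)^{1/2}$. With \eqref{Poi} and \eqref{m} we conclude that
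\begin{equation}\label{en}
Y_0'+cD_0\le C\RR .
\end{equation}

Under (H1), $\RR\le C(Y_0+\|\nabla\vv\|_2^2)$. Testing \eqref{mom} with $\vv$ gives $\ddt\int\vr k+c\|\nabla\vv\|_2^2\le CY_0$. Adding a large multiple of this to \eqref{en} and using Gronwall's lemma, we find $D_0\in L^1(0,T)$. Thus $|\vu|^2\in L^2L^6$, and (H2) holds with $r=6$. It remains to consider (H2) and (H3).

\subsection{Velocity decomposition}

Let $\vc N$ be a Lipschitz field equal to $\nabla d$ near $\Gamma_D$ and to $0$ near $\Gamma_N$. Put
\[
\Dvs\phi=\Div\phi-\frac{\phi\cdot\vc N}{d}.
\]
By Hardy's inequality, $\Dvs$ maps $W_0^{1,j}$ to $L^j$ for $1<j<\infty$. In addition,
\begin{equation}\label{Hardy}
\Dvs:\ H^2\cap H_0^1\to V\quad\mbox{is bounded.}
\end{equation}
Indeed, in a $C^{1,1}$ chart with $y_3=d$ we have $\phi/d=\int_0^1\partial_{y_3}\phi(y_1,y_2,\sigma y_3)\,{\rm d}\sigma$. This lies in $H^1$ by Minkowski's inequality and has trace $\partial_{y_3}\phi$, while $\Div\phi=\partial_{y_3}\phi\cdot\nabla d$ on the boundary. Property \eqref{Hardy} will eliminate the uncontrolled heat flux through $\Gamma_D$.

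Let $\Pi=\vr z$ and $\mathfrak a(\vh,\phi)=\int\bS(\vh):\nabla\phi$. Define $\vh_1,\vh_2\in H_0^1$ by
\[
\mathfrak a(\vh_1,\phi)=\intO{\Pi\Dvs\phi},\qquad \mathfrak a(\vh_2,\phi)=\intO{\vr\vt_B\Div\phi},\qquad\phi\in H^1_0,
\]
and set $\vh=\vh_1+\vh_2$, $\vw=\vv-\vh$. Then $\vh,\vw\in\E_{p,q}(T')$, and
\begin{equation}\label{h}
\|\nabla\vh_1\|_j\le C_j\|\Pi\|_j,\qquad\|\nabla\vh_2\|_j\le C_j,\qquad 1<j<\infty .
\end{equation}
Since $\LL\vh=\nabla P+\Pi\vc N/d$, we have
\begin{equation}\label{w}
\LL\vw=\vr(\partial_t\vv-\vc b),\qquad\vc b=\vc g+z\vc N/d-\vu\cdot\nabla\vv .
\end{equation}
By \eqref{p1}, \eqref{heat}, and the trace theorem, for $\phi\in H^2\cap H_0^1$ and $\chi\in V$,
\begin{align}
\Big|\mathfrak a(\partial_t\vh,\phi)-\intO{\partial_t\Pi\,\Dvs\phi}\Big|&\le C(1+\|\vv\|_2)\|\phi\|_{2,2},\label{ht1}\\
\Big|\intO{(c_v\partial_t\Pi-Q)\chi}\Big|&\le C\big(\|\vr e\vu\|_2+\|e\|_{1,2}\big)\|\chi\|_{1,2}.\label{ht2}
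\end{align}

Under (H3) we shall remove the non--local part of $\Dvs\vh_1$ by means of the following lemma.

\begin{Lemma}\label{Lxi}
Let $\Gamma_N=\emptyset$, $\nu=\lambda+\frac43\mu$, and $\xi=\Pi/\nu-\Dvs\vh_1$. Then $\xi\in V$ and $\|\xi\|_{1,2}\le C\|\Pi/d\|_2\le C\|e\|_{1,2}$.
\end{Lemma}

\begin{proof}
We have $\xi\in V$ by \eqref{Hardy}. Take a Whitney decomposition of $\Omega$ into cubes $O$ of side $\ell_O$, and cut--off functions $\zeta_O$ equal to $1$ on $O$ and supported in the slightly dilated cubes, which have bounded overlap. The Newtonian potential $\phi_O=\Delta^{-1}(\Pi1_O)$ satisfies $\|\nabla^i\phi_O\|_{L^2(2O)}\le C\ell_O^{2-i}\|\Pi\|_{L^2(O)}$ for $i\le2$. Hence $\Psi=\sum\zeta_O\phi_O$ and $\varphi=\Delta\Psi-\Pi=\sum(2\nabla\zeta_O\cdot\nabla\phi_O+\phi_O\Delta\zeta_O)$ satisfy
\[
\|\varphi\|_{1,2}+\|\nabla^2\Psi/d\|_2+\|\nabla\Psi/d^2\|_2\le C\|\Pi/d\|_2 .
\]
Since $\LL\nabla=\nu\nabla\Delta$, the field $\tilde\vh=\vh_1-\nabla\Psi/\nu\in H_0^1$ solves $\LL\tilde\vh=\Pi\vc N/d-\nabla\varphi$. So $\|\tilde\vh\|_{2,2}\le C\|\Pi/d\|_2$. Finally, $\xi=-\Dvs\tilde\vh-(\varphi-\vc N\cdot\nabla\Psi/d)/\nu$.
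\end{proof}

Let $\xi$ be as in the lemma under (H3), and $\xi=0$ under (H2). Put $\chi=\Dvs\vw-\xi\in V$. The map $\Pi\mapsto\xi$ is bounded and symmetric on $L^2$, so $\int\partial_t\Pi\,\xi=\frac12\ddt\int\Pi\xi$ and $|\int\Pi\xi|\le CY_0$. Set $Y_1=\mathfrak a(\vw,\vw)+\int\Pi\xi$. Testing \eqref{w} with $\partial_t\vv=\partial_t\vw+\partial_t\vh$ and using \eqref{ht1}, we obtain
\[
\frac12Y_1'+\|\sqrt\vr\partial_t\vv\|_2^2\le\intO{\vr\,\vc b\cdot\partial_t\vv}-\intO{\partial_t\Pi\,\chi}+C(1+\|\vv\|_2)\|\vw\|_{2,2}.
\]
We apply \eqref{ht2} together with the following consequence of \eqref{mom}:
\[
\intO{Q\chi}=\intO{\big(R\chi-\bT\vv\cdot\nabla\chi-\vr(D_t\vv-\vc g)\cdot\vv\,\chi\big)} .
\]
By \eqref{m} and Hardy's inequality, the squared $L^2$ norms of $\vc b$, $\vc g$, $\vu\cdot\nabla\vv$, $\vr e\vu$, $\bT\vv$, and $R$ are at most $C(D_0+\RR)$. Also $\|\vw\|_{2,2}\le C(\|\sqrt\vr\partial_t\vv\|_2+\|\vc b\|_2)$ and $\|\chi\|_{1,2}\le C(\|\vw\|_{2,2}+\|e\|_{1,2})$. Consequently,
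\begin{equation}\label{en2}
Y_1'+c\|\vw\|_{2,2}^2\le C\Big(D_0+\RR+\intO{\vr k\chi^2}\Big).
\end{equation}

Let $\omega\in L^s(0,T)$ be $1+\min\{\|\vt\|_r,\||\vu|^2\|_r\}$ under (H2), and $1+\|m\|_r$ under (H3). Put
\[
j=\frac{2r}{r-1}\in[2,6),\qquad M_j=1+\|\sqrt\vr W\|_j+\|\nabla\vw\|_j .
\]
By \eqref{m} and \eqref{h}, $\RR\le C\omega M_j^2$. We claim that
\begin{equation}\label{chi}
\intO{\vr k\chi^2}\le C(D_0+\omega M_j^2).
\end{equation}
Hardy's inequality for $k$ gives $\int k(\Dvs\vv)^2\le CD_0$. Under (H3) we have $\chi=\Dvs\vv-\Dvs\vh_2-\Pi/\nu$, and the last two terms contribute at most $C\RR$ by \eqref{h} and \eqref{m}. Under (H2) we have $\chi=\Dvs\vv-\Dvs\vh$. Since $\frac1{j'}=\frac1r+\frac1j$, the integral $\int\vr k(\Dvs\vh)^2$ is bounded by each of
\[
C\|k\|_r\|\nabla\vh\|_j^2\qquad\mbox{and}\qquad C\|\vr k\|_j\|\nabla\vh\|_{2j'}^2\le C\|\vr k\|_j\big(1+\|\Pi\|_r\|\Pi\|_j\big).
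\]
This proves \eqref{chi}.

For small $\ep$, the functional $Y=Y_0+\ep Y_1$ is comparable to $Y_0+\|\nabla\vw\|_2^2$. Let $D=Y+D_0+\|\vw\|_{2,2}^2$. Interpolation gives $M_j^2\le CM_2^{2/s}M_6^{2-2/s}\le CY^{1/s}D^{1-1/s}$. Therefore \eqref{en}, \eqref{en2}, and \eqref{chi} yield
\[
Y'+cD\le C\omega Y^{1/s}D^{1-1/s}\le\frac c2D+C\omega^sY .
\]
By Gronwall's lemma and $\|\vu\|_\infty\le CM_6$,
\begin{equation}\label{H1}
\sup_{t<T}\big(\|\sqrt\vr e\|_2+\|\vv\|_{1,2}\big)+\int_0^T\big(\|e\|_{1,2}^2+\|\vu\|_\infty^2\big)\dt\le C .
\end{equation}

\subsection{Higher integrability of the velocity gradient}

We consider two linear problems, with the boundary conditions of $e$ and $\vv$ respectively, and attach three norms to each:
\begin{align}
\vr D_ty-\kappa_0\Delta y&=F, & |y|_0&=\|\sqrt\vr y\|_2, & |y|_1&=\|y\|_{1,2}, & |F|_*&=\|F\|_{V'};\label{LH}\\
\vr\partial_ty-\LL y&=\vr F, & |y|_0&=\|y\|_{1,2}, & |y|_1&=\|\vr^{-1/2}\LL y\|_2, & |F|_*&=\|F\|_2 .\label{LM}
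\end{align}
Both are solvable in $\E_{2,2}(T')$ for $F\in L^2L^2$. For \eqref{LM} we have $\|y\|_{2,2}\le C|y|_1$. In both cases
\begin{align}
\sup_t|y|_0^2+\int|y|_1^2\dt&\le C\int|F|_*^2\dt&&\mbox{if }y(0)=0,\label{A1}\\
|y(t)|_1&\le C|y(t')|_1&&\mbox{if $t''<t'<t$ and $F=0$ after time $t''$}.\label{A2}
\end{align}
For \eqref{LH}, these follow by testing with $y$ and with $\partial_ty$, using \eqref{Poi} and $\vu\in L^2L^\infty$. For \eqref{LM}, testing with $\partial_ty$ gives \eqref{A1}. Where $F=0$, the field $\zeta=\partial_ty$ solves $\partial_t(\vr\zeta)=\LL\zeta$ and vanishes on $\partial\Omega$. This is justified by difference quotients, as $\partial_t\vr\in L^\infty(0,T';L^3)$. Thus
\[
\frac12\ddt\intO{\vr|\zeta|^2}+\mathfrak a(\zeta,\zeta)=-\intO{\vr(\vu\cdot\nabla\zeta)\cdot\zeta}.
\]
This gives \eqref{A2} and, in the same situation,
\begin{equation}\label{A3}
\int_{t'}^t\|\partial_ty\|_{1,2}^2\le C|y(t')|_1^2 .
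\end{equation}

\begin{Lemma}\label{LMor}
Let $y(0)=0$, extend $y$ and $F$ by zero to negative times, and suppose $\int_{t-\tau}^t|F|_*^2\le A^2\tau^{7/8}$ for all $t\le T'$, $\tau\le1$. Then, for the same $t$ and $\tau$,
\begin{align*}
\|\sqrt\vr y(t)\|_4&\le CA, &\int_{t-\tau}^t\|y\|_{1,2}^2&\le CA^2\tau^{7/8}&&\mbox{for \eqref{LH}},\\
\|y(t)\|_{H^{7/4}}&\le CA, &\|y(t)-y(t-\tau)\|_{1,2}^2&\le CA^2\tau^{7/8}&&\mbox{for \eqref{LM}}.
\end{align*}
\end{Lemma}

\begin{proof}
Fix $t$ and let $\tau_i=2^{-i}$. On $[0,t]$ write $y=\sum_{i\ge0}y_i$, where $y_i$ is generated by $F1_{(t-\tau_i,t-\tau_{i+1})}$. By \eqref{A1} and \eqref{A2},
\[
\sup_{[0,t]}|y_i|_0^2+\int_0^t|y_i|_1^2\le CA^2\tau_i^{7/8},\qquad\sup_{[t-\tau_{i+2},t]}|y_i|_1^2\le CA^2\tau_i^{-1/8}.
\]
Hence $\sum_i|y_i(t)|_0^{1/4}|y_i(t)|_1^{3/4}\le CA\sum_i\tau_i^{1/16}\le CA$, and the first bound in each line follows by interpolation. The second quantity in each line, evaluated for $y_i$, is at most $CA^2\tau_i^{7/8}\min\{1,\tau/\tau_i\}$; for \eqref{LM} this uses \eqref{A3}. Summing the square roots over $i$ finishes the proof.
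\end{proof}

Let $M=1+\sup_{[0,T']}(\|\nabla\vv\|_4+\|P\|_4)$. By \eqref{H1}, $\|\nabla\vv\|_3+\|\vr e\|_3\le CM^{2/3}$, so
\[
\|Q\|_{6/5}+\|\vu\cdot\nabla\vv\|_2+\|\vr e\vu\|_2\le CM^{2/3}.
\]
Taking $\phi=\LL^{-1}\partial_t\vh$ in \eqref{ht1} and $\chi=\Dvs\phi$ in \eqref{ht2}, we get
\begin{equation}\label{ht}
\|\partial_t\vh\|_2+\|\vc b\|_2\le C\big(M^{2/3}+\|e\|_{1,2}\big).
\end{equation}
Now $e$ solves \eqref{LH} with $F=Q$, and $\vw$ solves \eqref{LM} with $F=\vc b-\partial_t\vh$. A cut--off in time, equal to $1$ on $[T/2,T)$, removes the initial values and adds bounded terms to $F$. We apply Lemma \ref{LMor} first to $e$ and then, by \eqref{ht}, to $\vw$, each time with $A=CM^{2/3}$. As $H^{7/4}\subset W^{1,4}$, \eqref{h} gives $M\le CM^{2/3}$. Hence, on $[0,T)$,
\begin{equation}\label{L4}
\nabla\vv,\,P\in L^\infty L^4,\qquad Q\in L^\infty L^2,\qquad\vw\in L^\infty H^{7/4}\cap C^{7/16}H^1,\qquad\partial_t\vh\in L^2L^2 .
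\end{equation}
In particular $\vv\in L^\infty C^{1/4}\cap C^{7/16}L^2$, so $\vv$ is uniformly H\"older continuous on $[0,T)\times\Ov\Omega$.

\subsection{H\"older continuity of the temperature}

We have no lower bound on $\vr$ yet, so the usual parabolic theory does not apply. We use time regularity of $Q$ instead. For a function $F$ of time, extended by even reflections, we write $F=\sum_{j\ge0}F^j$, where $F^0+\dots+F^j$ is the time mollification of $F$ at scale $2^{-j}$.

\begin{Lemma}\label{Lth}
We have $\vt\in L^2(0,T;C^\alpha(\Ov\Omega))$ for some $\alpha>0$.
\end{Lemma}

\begin{proof}
Call $F\in L^\infty L^2$ \emph{weakly H\"older} if, for some $\ep>0$ and $l$,
\[
\Big|\intO{(F(t)-F(t'))\phi}\Big|\le C|t-t'|^\ep\|\phi\|_{C^l},\qquad\phi\in C_c^\infty(\Omega).
\]
By cutting off and mollifying at scale $\ell$, any $\phi$ in the unit ball of $H^\delta(\Omega)$ can be approximated in $L^2$, up to a positive power of $\ell$, by a test function whose $C^l$ norm is bounded by a negative power of $\ell$. So a weakly H\"older $F$ is H\"older continuous with values in $(H^\delta)'$ for every $\delta>0$. It follows that, if $F'\in L^\infty H^\delta\cap C^\delta L^2$, then $t\mapsto\int FF'\phi$ is H\"older continuous with constant $C\|\phi\|_{1,\infty}$.

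The functions $\vr$ and $\Pi$ are weakly H\"older by \eqref{p1}, \eqref{heat}, and \eqref{H1}. So are $\nabla\vv$ and $\nabla\vw$ by \eqref{L4}, and hence so is $\bT$. Since $\Div(\bT-\bS(\vw))=\Pi\vc N/d$,
\[
\intO{\bT:\nabla\vv\,\phi}=\intO{\Big(\bS(\vw):\nabla\vv\,\phi-(\bT-\bS(\vw))\vv\cdot\nabla\phi-\Pi\,\vv\cdot\vc N\frac\phi d\Big)},
\]
and $\|\phi/d\|_{1,\infty}\le C\|\phi\|_{C^2}$. Each term on the right is a product of the above type, with $F'=\nabla\vw$ or $F'=\vv$. The time dependent terms of $R$ are of this type too. Thus $Q$ is weakly H\"older, and therefore $Q\in C^\ep([0,T);Z')$ with $Z=W^{1,3/2}(\Omega)\subset H^{1/2}$. Consequently,
\[
\|Q^j\|_{L^\infty Z'}\le C2^{-\ep j},\qquad\|Q^j\|_{L^\infty L^2}+2^{-j}\|\partial_tQ^j\|_{L^\infty L^2}\le C .
\]

Write $e=\sum y_j$, where $y_j$ solves \eqref{LH} with $F=Q^j$, $y_0(0)=e(0)$, and $y_j(0)=0$ for $j\ge1$. For $n>2$, test with $|y_j|^{n-2}y_j$ and put $U=|y_j|^{n/2}$. The test function has $Z$--norm at most $C_n\|U\|_{1,2}^{2-2/n}$, so by \eqref{Poi}
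\[
\ddt\intO{\vr U^2}+c_n\|U\|_{1,2}^2\le C_n\Big(\intO{\vr U^2}+\|Q^j\|_{Z'}^n\Big).
\]
Hence $\|y_j\|_{L^nL^n}\le C_n2^{-\ep j}$. Next, testing with $\partial_ty_j$ gives
\[
\frac12\|\sqrt\vr\partial_ty_j\|_2^2+\ddt\intO{\Big(\frac{\kappa_0}2|\nabla y_j|^2-Q^jy_j\Big)}\le C\|\nabla y_j\|_2^2+C2^j\|y_j\|_2 .
\]
Together with the basic energy estimate, \eqref{Poi}, and elliptic regularity, this yields $\|y_j\|_{L^2H^2}\le C2^{j/2}$. Finally,
\[
\|y_j\|_{C^\alpha}\le C\|y_j\|_n^{1-\sigma}\|y_j\|_{2,2}^\sigma,\qquad\sigma=\frac{\alpha+3/n}{1/2+3/n}.
\]
For small $\alpha$ and large $n$ we have $\sigma/2<\ep(1-\sigma)$, and the series converges in $L^2C^\alpha$.
\end{proof}

\subsection{The velocity gradient as a material derivative}

\begin{Lemma}\label{Ldec}
There are $\alpha>0$ and matrix fields $\mathcal A\in C^{5/9}([0,T]\times\Ov\Omega)$, $\mathcal B_0\in L^\infty C^\alpha$ such that
\begin{equation}\label{dec}
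\nabla\vu=D_t\mathcal A+\mathcal B,\qquad\mathcal B=\mathcal B_0+\KK\nabla P,
\end{equation}
in distributions and along every trajectory in $\Ov\Omega$, for $t<T$.
\end{Lemma}

\begin{proof}
By \eqref{mom}, $\nabla\vu=\KK(\vr D_t\vv)+\KK\nabla P+(\nabla\vu_B-\KK(\vr\vc g))$, and the last bracket is bounded in $W^{1,q}$. With $\vv=\sum\vv^j$, set
\[
A_j=\KK(\vr\vv^j),\qquad B_j=\KK(\vr D_t\vv^j),\qquad E_j=\KK\Div(\vr\vv^j\otimes\vu).
\]
Equation \eqref{p1} gives $B_j=\partial_tA_j+E_j$. By \eqref{L4} and the H\"older continuity of $\vv$, there is $\delta>0$ such that for every $n<\infty$, uniformly in time,
\[
\|A_j\|_{1,n}+\|E_j\|_n\le C_n2^{-\delta j},\qquad\|B_j\|_{C^{1/4}}\le C\|D_t\vv^j\|_4\le C2^j .
\]
Let $J_j$ be a universal Sobolev extension operator followed by spatial mollification at scale $2^{-16j}$. Then
\[
B_j=D_t(J_jA_j)+\big[(B_j-J_jB_j)+J_jE_j-\vu\cdot\nabla J_jA_j\big].
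\]
For $\alpha\le\frac18$, the $C^\alpha$ norm of the bracket is at most $C2^{-j}+C_n2^{(16(\alpha+3/n)-\delta)j}$. This is summable once $\alpha\le1-\frac3q$ is small and $n\ge48$ is large. The series $\mathcal A=\sum J_jA_j$ converges in $L^\infty W^{1,n}$. Since the solution is regular, $\sum B_j$ converges to $\KK(\vr D_t\vv)$ in $L^1(0,T';C(\Ov\Omega))$. This proves \eqref{dec}.

It follows that $\partial_t\mathcal A=\nabla\vu-\mathcal B-\vu\cdot\nabla\mathcal A\in L^\infty L^4$. Comparing $\mathcal A\in L^\infty C^{15/16}$ with its averages at scale $\ell$, we get
\[
|\mathcal A(t,x)-\mathcal A(t',x)|\le C\big(\ell^{15/16}+|t-t'|\ell^{-3/4}\big).
\]
The choice $\ell=|t-t'|^{16/27}$ gives the exponent $\frac59$.
\end{proof}

\subsection{Estimates of the flow map and the density}

Along a trajectory in $\Ov\Omega$ put $A(t)=\mathcal A(t,X(t))$. This function is absolutely continuous for $t<T$, and its H\"older seminorm $[A]$ of order $\frac59$ is bounded uniformly, since $\vu$ is bounded. Let $U$ be a fundamental matrix of $U'=A'U$. As $\frac59>\frac12$, Young's inequality \cite{Young} gives
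\[
\Big|\int_{t'}^tA'(\tau)(U(\tau)-U(t'))\,{\rm d}\tau\Big|\le C[A][U]\,|t-t'|^{10/9}.
\]
On an interval of length $\tau$ we thus have $[U]\le[A]\sup|U|+C[A][U]\tau^{5/9}$. For a fixed small $\tau$, $|U|$ therefore changes by at most a factor of $2$, in either direction of time. So the propagators of this equation are uniformly bounded. If $\zeta'=(\nabla\vu)\zeta$, then $(U^{-1}\zeta)'=(U^{-1}\mathcal BU)U^{-1}\zeta$ by \eqref{dec}. Hence
\begin{equation}\label{flow}
|\zeta(t)|\le C\exp\big(|\mathcal I(t)-\mathcal I(t')|\big)|\zeta(t')|,\qquad\mathcal I(t)=C\int_0^t\|\mathcal B\|_\infty .
\end{equation}

Fix $\alpha$ so small that Lemmas \ref{Lth} and \ref{Ldec} both apply. Put
\[
N(t)=3+\|\log\vr(t)\|_{C^\alpha},\qquad N^*(t)=\sup_{[0,t]}N,\qquad\omega=1+\|\vt\|_{C^\alpha}\in L^2(0,T).
\]
Since $\vr$ is bounded above, $\|P\|_\infty\le C\omega$ and $\|P\|_{C^\alpha}\le C\omega N$. By \eqref{log},
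\begin{equation}\label{B}
\|\mathcal B\|_\infty\le C\omega\log N,\qquad\|\mathcal B\|_{C^\alpha}\le C\omega N .
\end{equation}
The function $\sigma=\log\vr+\operatorname{tr}\mathcal A$ satisfies $D_t\sigma=-\operatorname{tr}\mathcal B$, so $\|\sigma(t)\|_\infty\le C\log N^*(t)$. We claim that
\begin{equation}\label{bdry}
|\sigma(t,x)-\sigma(t,x_0)|\le C|x-x_0|^\alpha\log N^*(t),\qquad x_0\in\Gin,\ x\in\Ov\Omega .
\end{equation}
It is enough to take $x$ close to $x_0$. As $\vu$ is uniformly continuous, $\vu\cdot\nabla d\ge c>0$ in a fixed neighbourhood of $\Gin$. The backward trajectory from $(t,x)$ thus reaches $\Gin$ or the initial time within a time $C|x-x_0|$. Along it, $\sigma$ changes by at most $C|x-x_0|^{1/2}\log N^*(t)$. At its end point, and also at $(t,x_0)$, we have $\sigma=\log\vr_0+\operatorname{tr}\mathcal A$, which is H\"older continuous. This proves \eqref{bdry}.

Given $x,x'\in\Omega$ and $t<T$, join $x$ and $x'$ by a curve in $\Omega$ of length at most $C|x-x'|$. Transport the curve backward until it first touches $\Gin$ or reaches the initial time, and call that instant $t_1$. By \eqref{flow}, its length at time $\tau\in[t_1,t]$ is at most $C|x-x'|\exp(\mathcal I(t)-\mathcal I(\tau))$. At time $t_1$, the difference of $\sigma$ at its end points is controlled by \eqref{bdry} or by the initial data. Integrating the equation for $\sigma$ along the two end points, we get
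\[
N(t)\le C{\rm e}^{\mathcal I(t)}\log N^*(t)+C\int_0^t{\rm e}^{\mathcal I(t)-\mathcal I(\tau)}\omega(\tau)N(\tau)\,{\rm d}\tau .
\]
Gronwall's lemma for ${\rm e}^{-\mathcal I}N$ gives $N^*\le C{\rm e}^{\mathcal I}\log N^*$, whence $N^*\le C{\rm e}^{2\mathcal I}$. By \eqref{B},
\[
\log N^*(t)\le C+C\int_0^t\omega\log N^* .
\]
So $N^*$ and $\mathcal I$ are bounded on $[0,T)$. By \eqref{flow} so is $\Lambda$, since in the exterior collar the flow is that of $\vu_B$. Together with \eqref{L4}, this proves Proposition \ref{PCR}.

\section{Local existence of strong solutions}\label{LE}

\subsection{Existence and uniqueness}\label{exi}

We write \eqref{p2}, \eqref{p3} as
\begin{equation}\label{sys}
\vr\partial_t\vv-\LL\vv=\vr\vc F,\qquad c_v\vr\partial_tz-\kappa\Delta z=\vr H,
\end{equation}
where
\[
\vc F=\vc f-\vu\cdot\nabla\vu-\frac{\nabla P}\vr,\qquad H=\frac{\kappa\Delta\vt_B+\bS(\vu):\nabla\vu}\vr-c_v\vu\cdot\nabla\vt-\vt\Div\vu .
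\]
Suppose $(\log\vr,\vv,z)$ lies in a bounded subset of $W^{1,q}\times B^{2-2/p}_{q,p}\times B^{2-2/p}_{q/2,p}$. Then \eqref{I1} gives
\begin{equation}\label{sub}
\|\vc F\|_q+\|H\|_{q/2}\le C\big(1+\|\vu\|_{1,\infty}+\|\vu\|_{1,q}^2+\|\vt\|_{1,q}\big)\le C\big(1+\|\vv\|_{2,q}+\|z\|_{2,q/2}\big)^{1-\delta}.
\end{equation}
With $a=\vr_0/\vr$, the system \eqref{sys} is equivalent to
\begin{equation}\label{fro}
\vr_0\partial_t\vv-\LL\vv=\mathcal F:=(a-1)\LL\vv+\vr_0\vc F,\qquad c_v\vr_0\partial_tz-\kappa\Delta z=\mathcal H:=\kappa(a-1)\Delta z+\vr_0H .
\end{equation}

Assume \eqref{E1}. Let $(\vv^*,z^*)$ solve \eqref{fro} with zero right--hand sides and the given initial values. Let $\mathcal M_T$ be the set of pairs $(\vv,z)$ with the same initial and boundary conditions and
\[
\|\vv-\vv^*\|_{\E_{p,q}}+\|z-z^*\|_{\E_{p,q/2}}\le1 .
\]
For such a pair, define $\vr$ by \eqref{char}, evaluate $\mathcal F$ and $\mathcal H$, and let $\mathcal T(\vv,z)$ solve the resulting linear problems.

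If $\Gin\neq\emptyset$, then $p\ge p_0$, that is, $2-\frac2p\ge1-\frac1q$. So \eqref{I4} bounds $\Div\vu$ in $L^q((0,T)\times\Gin)$. By Lemma \ref{Ltr}, $\log\vr$ is bounded in $C([0,T];W^{1,q})$ and $\partial_t\vr$ in $L^pL^q$, uniformly on $\mathcal M_T$ and in $T$. Interpolation gives $|a-1|\le CT^\ep$. With \eqref{sub},
\begin{equation}\label{small}
\|\mathcal F\|_{L^pL^q}+\|\mathcal H\|_{L^pL^{q/2}}\le CT^\ep,\qquad\ep=\ep(p,q)>0 .
\end{equation}
By \eqref{MR}, $\mathcal T$ maps $\mathcal M_T$ into itself for small $T$.

Denote differences of two elements of $\mathcal M_T$ by hats, and consider the distance
\[
\mathfrak d=\|\hat\vv\|_{\mathbb F_{p,q/2}}+\|\hat z\|_{\E_{p,q/3}},\qquad\mathbb F_{p,q/2}=L^pW^{1,q}\cap L^{2p}W^{1,q/2}.
\]
The set $\mathcal M_T$ is complete for this distance, by weak lower semicontinuity of its defining norms. The difference of the logarithms of the densities is transported by $\vu_1$, with zero data and source $-\Div\hat\vv-\hat\vv\cdot\nabla\log\vr_2$. Hence $\|\hat\vr\|_{L^\infty L^q}\le C\|\hat\vv\|_{L^1W^{1,q}}\le CT^\ep\mathfrak d$. By \eqref{I2},
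\[
\|\vu_i\|_{\mathbb F_{p,q}}+\|\vt_i\|_{\mathbb F_{p,q/2}}\le CT^\ep,\qquad\|\hat z\|_{\mathbb F_{p,q/3}}\le CT^\ep\mathfrak d .
\]
In particular, $\hat P=\vr_1\hat z+\vt_2\hat\vr$ has norm at most $CT^\ep\mathfrak d$ in $L^pL^q\cap L^{2p}L^{q/2}$.

We have $\hat{\mathcal F}=\Div\mathbb M+\vc m$, where
\begin{align*}
\mathbb M&=(a_1-1)\bS(\hat\vv)-a_1\hat P\,\mathbb I,\\
\vc m&=-(\bS(\hat\vv)-\hat P\,\mathbb I)\nabla a_1+\hat a(\LL\vv_2-\nabla P_2)-\vr_0(\vu_1\cdot\nabla\hat\vv+\hat\vv\cdot\nabla\vu_2).
\end{align*}
H\"older's inequality gives $\|\mathbb M\|_{L^pL^q\cap L^{2p}L^{q/2}}\le CT^\ep\mathfrak d$ and $\|\vc m\|_{L^pL^{q/2}}\le C\mathfrak d$. We apply \eqref{WMR} to the first part, and \eqref{MR} and \eqref{I2} to the second. The new velocities then differ by at most $CT^\ep\mathfrak d$ in $\mathbb F_{p,q/2}$.

Apart from $\kappa(a_1-1)\Delta\hat z$, and up to bounded factors, $\hat{\mathcal H}$ consists of two kinds of products:
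\begin{itemize}
\item $\hat\vr\,\Delta\vt_2$, $\hat\vr\,|\nabla\vu_2|^2$, and $\vu_1\cdot\nabla\hat z$, with factors in $L^\infty L^q$ and $L^pL^{q/2}$;
\item $\nabla\vu_i\nabla\hat\vv$, $\hat\vv\cdot\nabla\vt_2$, $(\Div\vu_1)\hat z$, and $\vt_2\Div\hat\vv$, with factors in $L^{2p}L^q$ and $L^{2p}L^{q/2}$.
\end{itemize}
Each product contains a small factor, so $\|\hat{\mathcal H}\|_{L^pL^{q/3}}\le CT^\ep\mathfrak d$. As $q/3>1$, \eqref{MR} applies, and $\mathcal T$ is a contraction for small $T$.

The fixed point is a solution in $\widetilde{\mathcal S}_{p,q}[0,T]$. Any solution in this class lies in $\mathcal M_T$ for small $T$, which gives local uniqueness. By \eqref{char} and \eqref{min}, the values of a solution at any time again satisfy \eqref{init}. Restarting yields the unique maximal solution.

\subsection{Regularity of the temperature}

Let $z(0)\in\mathcal Z_{p,q}$, and write $\vv_0=\vv(0)$.

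Suppose first that $\vv_0\in\mathcal Y_{p,q}$. By \eqref{WMR}, $\|\vv^*\|_{L^{2p}W^{1,2q}}\to0$ as $T\to0$. Consider the closed subset of $\mathcal M_T$ on which
\[
\|\vv\|_{L^{2p}W^{1,2q}}\le\eta,\qquad\|z-z^*\|_{\E_{p,q}}\le1 .
\]
There $\|\mathcal H\|_{L^pL^q}\le C(T^\ep+\eta^2)$ by \eqref{I2}. Moreover,
\[
\mathcal F=\Div\big((a-1)\bS(\vv)\big)+\big(\vr_0\vc F-\bS(\vv)\nabla a\big),
\]
and the last bracket is bounded in $L^{2p}L^{2q/3}$. By \eqref{WMR}, and by \eqref{MR}, \eqref{I2} with exponents $(2p,2q/3)$, the new velocity is within $CT^\ep$ of $\vv^*$ in $L^{2p}W^{1,2q}$. Choosing first $\eta$ and then $T$ small, we find that the subset is non--empty and invariant. So it contains the fixed point, and $\vt\in\E_{p,q}$ near $t=0$. Later times are covered by Lemma \ref{Lsm} below.

Conversely, let $\vt\in\E_{p,q}$. Then \eqref{p3} gives $\bS(\vu):\nabla\vu\in L^pL^q$. Since $|\bS(\vu)|^2\le C\,\bS(\vu):\nabla\vu$ and $\nabla\vv=\KK\Div\bS(\vv)$, we get $\vv\in L^{2p}W_0^{1,2q}$. Hence $\vc F\in L^{2p}L^{2q/3}\subset L^{2p}W^{-1,2q}$, and $\partial_t\vv\in L^{2p}W^{-1,2q}$ by \eqref{sys}. The trace theorem gives $\vv_0\in\mathcal Y_{p,q}$.

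Condition \eqref{E2} means $\sigma:=2-\frac2p-\frac3q\ge0$. If it holds, \eqref{I3} gives $\vv^*\in L^{2p}W_0^{1,2q}$ for every $\vv_0\in\mathcal X_{p,q}$, and so $\vv_0\in\mathcal Y_{p,q}$ as above. If $\sigma<0$, choose $\sigma<b<\sigma/2$ and $x_0\in\Omega$. A smooth cut--off of $|x-x_0|^b$, times a constant vector, belongs to $\mathcal X_{p,q}$ but not to $B^{1-1/p}_{2q,2p}$. This proves the second assertion of Theorem \ref{Tmain}.

\subsection{Non--existence below the inflow threshold}

Let $\Gin\ne\emptyset$ and $p<\frac{2q}{q+1}$. The latter means $\frac1p-\frac1q>\gamma$, with $\gamma$ as in \eqref{I5}. Fix all other data, and suppose that every $\vv_0\in\mathcal X_{p,q}$ generates a solution in $\widetilde{\mathcal S}_{p,q}$ on some interval.

Each such solution obeys \eqref{small} as $T\to0$. So $\vv-\vv^*$ is $O(T^\ep)$ in $\E_{p,q}(T)$ and $O(T^{1+\ep})$ in $L^pL^q$. By \eqref{I5}, its divergence is $O(T^{\gamma+\ep})$ in $L^p(0,T;L^q(\Gin))$. By the converse part of Lemma \ref{Ltr}, $\Div\vv$ is $O(T^{1/p-1/q})$ in the same space. Since $\vv^*$ depends linearly on $\vv_0$, the uniform boundedness principle gives, after decreasing $\ep$,
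\begin{equation}\label{UB}
\|\Div\vv^*\|_{L^p(0,T;L^q(\Gin))}\le CT^{\gamma+\ep}\|\vv_0\|_{\mathcal X_{p,q}}\quad\mbox{for all }\vv_0\in\mathcal X_{p,q},\ T\le T_0 .
\end{equation}

Take $x_0\in\Gin$, a bump function $\zeta$, and $\vv_0=d(x)\zeta((x-x_0)/\ell)\,\vc n(x_0)$. For small $\ell$,
\[
\|\vv_0\|_{2,q}\le C\ell^{\frac3q-1},\qquad\|\vv_0\|_{\mathcal X_{p,q}}\le C\ell^{\frac3q-1+\frac2p},\qquad\|\Div\vv_0\|_{L^q(\Gin)}\ge c\ell^{\frac2q}.
\]
The semigroup generated by $\vr_0^{-1}\LL$ satisfies $\|\vv^*(t)\|_{2,q}+t^{-1}\|\vv^*(t)-\vv_0\|_q\le C\|\vv_0\|_{2,q}$. By \eqref{I5},
\[
\|\Div(\vv^*(t)-\vv_0)\|_{L^q(\Gin)}\le C(t/\ell^2)^\gamma\ell^{\frac2q}.
\]
For $T=c_1\ell^2$ with $c_1$ small, \eqref{UB} now gives $\ell^{\frac2p+\frac2q}\le C\ell^{\frac2p+\frac2q+2\ep}$. This is false as $\ell\to0$, and the first assertion of Theorem \ref{Tmain} is proved.

\section{Conditional regularity in the $L^p-L^q$ framework}\label{R}

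\subsection{Continuation of regular solutions}

\begin{Theorem}[{\bf Conditional regularity -- $L^p-L^q$ bounds}]\label{TR}
Under the hypotheses of Proposition \ref{PCR}, the solution belongs to $\mathcal S_{p,q}[0,T]$ for every $p<\infty$.
\end{Theorem}

\begin{proof}
We may take $p>\max\{q,4\}$. Testing \eqref{p1} with bump functions of radius $\ell$ and using Proposition \ref{PCR}, we get $\|\vr(t)-\vr(t')\|_\infty\le C(\ell^\alpha+|t-t'|/\ell)$. So $\vr$ extends to a positive continuous function on $[0,T]\times\Ov\Omega$, and \eqref{MR} holds up to time $T$. Since $Q,e\in L^\infty L^2$ and $\vu$ is bounded, \eqref{heat} gives $e\in\E_{p,2}(T)$. Thus $\vt$ is bounded.

The inequality $\|\nabla\phi\|_{2q}^2\le C\|\phi\|_\infty\|\phi\|_{2,q}$ now yields
\[
\|H\|_q\le C\big(1+\|\vv\|_{2,q}+\|z\|_{2,q}^{1/2}\big),\qquad\|\vc F\|_q\le C\big(1+\|\vv\|_{2,q}^{1/2}+\|z\|_{2,q}^{1/2}+\|\nabla\vr\|_q\big).
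\]
Put $\Sigma(t)=1+\|\vv\|_{\E_{p,q}(t)}$. Applying \eqref{MR} to \eqref{sys}, first for $z$ and then for $\vv$, we find
\[
\|z\|_{\E_{p,q}(t)}\le C\Sigma(t),\qquad\Sigma(t)^p\le C+C\int_0^t\|\nabla\vr\|_q^p .
\]
As $\Lambda$ is bounded and $p\ge q$, \eqref{tr} gives $\|\nabla\vr(t)\|_q\le C\Sigma(t)$. By Gronwall's lemma, $\vv,z\in\E_{p,q}(T)$. Lemma \ref{Ltr} then gives $\vr\in C([0,T];W^{1,q})$.
\end{proof}

\subsection{Smoothing and proof of the blow--up criteria}

\begin{Lemma}\label{Lsm}
A solution in $\widetilde{\mathcal S}_{p,q}[0,T]$, on an interval of any length, belongs to $\mathcal S_{\tilde p,q}[\tau,T]$ for all $\tilde p<\infty$ and $0<\tau<T$.
\end{Lemma}

\begin{proof}
Suppose $\|\vv\|_{2,q}+\|z\|_{2,q/2}\in L^{\tilde p}_{\rm loc}(0,T]$. Multiply $\vv$ and $z$ by a function of time vanishing near $t=0$, and apply \eqref{MR} and \eqref{sub} to \eqref{sys}. This raises the exponent from $\tilde p$ to $\tilde p/(1-\delta)$, with $\delta$ fixed. By iteration, $(\vv,z)\in\E_{\tilde p,q}\times\E_{\tilde p,q/2}$ away from $t=0$ for every $\tilde p$. There $\nabla\vu$ is bounded and $\vt\in L^{\tilde p}W^{1,q}$, so $H\in L^{\tilde p}L^q$. One more application of \eqref{MR} gives $z\in\E_{\tilde p,q}$.
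\end{proof}

Suppose now that $\Tm<\infty$ and that \eqref{B1} fails, or that $\vr$ is bounded and \eqref{B2} fails, or that $\vr$ is bounded, $\Gamma_N=\emptyset$, and \eqref{B3} fails. Choose $t_0\in(0,\Tm)$ close to $\Tm$, with $\Tm-t_0\le T_0$, as the new initial time. By Lemma \ref{Lsm} the solution is regular on $[t_0,\Tm)$. Its density is bounded and it satisfies (H1), (H2), or (H3). By Theorem \ref{TR} it belongs to $\mathcal S_{p,q}[t_0,\Tm]$, and by \eqref{char} and \eqref{min} its value at $\Tm$ satisfies \eqref{init}. Section \ref{exi} then continues the solution beyond $\Tm$, a contradiction. The proof of Theorem \ref{Tmain} is complete.

\begin{thebibliography}{99}

\bibitem{ABCF} A.~Abbatiello, D.~Basari\'c, N.~Chaudhuri, and E.~Feireisl. Local existence and conditional regularity for the Navier--Stokes--Fourier system driven by inhomogeneous boundary conditions. arXiv:2409.13459.

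\bibitem{AM} A.~Abbatiello and M.~Meliani. Blow-up criterion for the compressible Navier--Stokes system with inflow-outflow boundary conditions. arXiv:2512.06150.

\bibitem{Acq} P.~Acquistapace. On BMO regularity for linear elliptic systems. \emph{Ann. Mat. Pura Appl.} 161 (1992), 231--269.

\bibitem{Amann} H.~Amann. Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems. In \emph{Function Spaces, Differential Operators and Nonlinear Analysis}, Teubner, 1993, 9--126.

\bibitem{BFM} D.~Basari\'c, E.~Feireisl, and H.~Mizerov\'a. Conditional regularity for the Navier--Stokes--Fourier system with Dirichlet boundary conditions. arXiv:2301.13496.

\bibitem{CKS} C.~H.~A.~Cheng, Y.-S.~Kwon, and C.-F.~Su. Blow-up criterion to the compressible full Navier--Stokes equations with inflow--outflow boundary conditions. arXiv:2609.14727.

\bibitem{DHP} R.~Denk, M.~Hieber, and J.~Pr\"uss. Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data. \emph{Math. Z.} 257 (2007), 193--224.

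\bibitem{Des} B.~Desjardins. Regularity of weak solutions of the compressible isentropic Navier--Stokes equations. \emph{Comm. Partial Differential Equations} 22 (1997), 977--1008.

\bibitem{FWZ} E.~Feireisl, H.~Wen, and C.~Zhu. On Nash's conjecture for models of viscous, compressible, and heat conducting fluids. \emph{Math. Ann.} 390 (2024).

\bibitem{Hoff} D.~Hoff. Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data. \emph{J. Differential Equations} 120 (1995), 215--254.

\bibitem{HL} X.~Huang and J.~Li. Serrin-type blowup criterion for viscous, compressible, and heat conducting Navier--Stokes and magnetohydrodynamic flows. \emph{Comm. Math. Phys.} 324 (2013), 147--171.

\bibitem{Lions} P.-L.~Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}. Oxford University Press, 1998.

\bibitem{Mel} M.~Meliani. $L^p-L^q$ existence for the open compressible MHD system. arXiv:2502.18164.

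\bibitem{Nash} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{Seeley} R.~Seeley. Interpolation in $L^p$ with boundary conditions. \emph{Studia Math.} 44 (1972), 47--60.

\bibitem{SWZ} Y.~Sun, C.~Wang, and Z.~Zhang. A Beale--Kato--Majda blow-up criterion for the 3-D compressible Navier--Stokes equations. \emph{J. Math. Pures Appl.} 95 (2011), 36--47.

\bibitem{XXZ} M.~Xie, S.~Xu, and Y.~Zhang. Weak Serrin-type blowup criterion for the 3D full compressible Navier--Stokes equations. arXiv:2412.05793.

\bibitem{Young} L.~C.~Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.} 67 (1936), 251--282.

\end{thebibliography}

\end{document}
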